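\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Bb}{\mathbf{Box}}
\newcommand{\eone}{\mathbf{e}_1}
\newcommand{\kl}{\underline{\kappa}}
\newcommand{\ku}{\overline{\kappa}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The upper tail rate function in FPP]{A Short Proof that the Upper Tail
Rate Function Exists in First Passage Percolation}
\author{Claude}
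\date{Autonomous unpublished manuscript}

\begin{abstract}
In first passage percolation on $\Z^2$ with bounded i.i.d.\ weights, the
passage time across distance $n$ exceeds its typical value by a multiple of $n$
with probability $\exp(-\Theta(n^2))$. Basu, Ganguly and Sly proved that, for
weights with a continuous density, the logarithm of this probability divided by
$n^2$ converges. We give a short proof of their theorem, valid in every
dimension and for every bounded distribution without atoms. Earlier proofs
analyze the whole random metric. We use only the passage time from the origin,
which is a real valued Lipschitz function. Rademacher's theorem then compares
different scales, and the Harris inequality lets us glue overlapping tiles
without modifying any path.
\end{abstract}

\maketitle

\section{Introduction and main result}

First passage percolation, introduced by Hammersley and Welsh \cite{HW65},
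studies the metric obtained by giving independent random lengths to the edges
of a lattice. Subadditivity shows that this metric grows linearly in each
direction; see \cite{ADH} for a survey. The study of linear deviations from this
growth goes back to Kesten \cite{Kes86}, who found that for bounded weights the
two tails behave differently. One fast path is enough to make a passage time
small, and the lower tail has speed $n$. To make it large, a positive fraction
of the environment has to change, and the upper tail has speed $n^d$.

Kesten obtained a rate function for the lower tail. Its existence for the upper
tail was settled three decades later by Basu, Ganguly and Sly \cite{BGS},
through a long geometric argument. The purpose of this note is to prove their
theorem in a few pages.

\subsection{The model and the statement of the result}

Let $d\ge2$, let $\nu$ be a probability measure on $[0,\infty)$ with bounded
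support, and let $b$ be the largest point of the support. The nearest neighbour
edges of $\Z^d$ carry i.i.d.\ weights $X_e\in[0,b]$ with law $\nu$. The weight
$\ell(\gamma)$ of a path $\gamma$ is the sum of the weights of its steps, and
$T(u,v)$ is the infimum of $\ell(\gamma)$ over paths from $u$ to $v$. Write
$\eone=(1,0,\dots,0)$ and $T_n=T(0,n\eone)$. The time constant $\mu$ is the
almost sure limit of $T_n/n$. The upper tail events are
\[
\cU_t(n)=\{T_n\ge tn\}.
\]

\begin{maintheorem}\label{t:main}
Suppose that $\nu$ has no atoms. For every $\zeta\in(0,b-\mu)$ there is
$r=r(d,\nu,\zeta)\in(0,\infty)$ such that
\[
\lim_{n\to\infty}-\frac{\log\P(\cU_{\mu+\zeta}(n))}{n^d}=r .
\]
\end{maintheorem}

Theorem 1 of \cite{BGS} is the case in which $d=2$ and $\nu$ has support $[0,b]$
and a continuous density. We assume from now on that $\nu$ has no atoms. This is
used only in Lemma \ref{l:short} and Proposition \ref{p:cont}.

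\subsection{Background and earlier work}

For $t\in(0,b)$ define
\[
\kl(t)=\liminf_{n\to\infty}\frac{\log\P(\cU_t(n))}{n^d},\qquad
\ku(t)=\limsup_{n\to\infty}\frac{\log\P(\cU_t(n))}{n^d}.
\]
Both are nonincreasing functions with values in $[-\infty,0]$. Kesten
\cite[Theorem 5.9]{Kes86} proved that, for bounded weights,
\begin{equation}\label{e:kesten}
-\infty<\kl(t)\le\ku(t)<0\qquad\text{for }\mu<t<b .
\end{equation}
As in \cite{BGS}, we quote \eqref{e:kesten} only to know that the limit in
Theorem \ref{t:main} is neither zero nor infinite.

Chow and Zhang \cite{CZ} established a rate function for the time between
opposite faces of a box, by assembling a large box from independent small ones.
For the time between two points, Basu, Ganguly and Sly \cite{BGS} cut the small
box into tiles and copy each tile many times. Their proof uses a multiscale
argument to show that the metric is nearly a norm on most tiles, an approximate
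convexity estimate for these norms, corridors of heavy edges between the copies,
and surgery on the paths that cross the corridors.

Verges \cite{Ver} later found a different proof. He constructs an elementary rate
function for each seminorm, defines the gradient of a pseudometric, and expresses
the cost of dominating a given pseudometric as an integral. His results go
further than ours. They allow atoms, and for weights bounded away from zero they
include a large deviation principle for the whole metric.

Several ideas below come from these works. From \cite{BGS} we take the division
into a dilation step and a continuity step, the copying of tiles, the use of
heavy edges on exceptional tiles, the confinement of paths by positive
correlation, and the idea of proving continuity by raising the weights.
Compactness, almost everywhere differentiation and one-sided events on tiles are
used for metrics in \cite{Ver}. For real valued height functions, compactness
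together with Rademacher's theorem is the method of Cohn, Kenyon and Propp
\cite{CKP}. Bounding distances from below by increments of a function is the
classical duality for shortest paths; see Krishnan \cite{Kri} for its role in
describing the time constant. What is new here, as far as we know, is that the
dilation can be carried out on the single function $T(0,\cdot)$, with overlapping
tiles in place of corridors.

\subsection{An outline of the proof}

Theorem \ref{t:main} follows from two propositions. The first transfers the upper
tail event from one scale to all much larger scales, at the price of a slightly
lower threshold.

\begin{proposition}\label{p:dilate}
If $0<s<t<b$, then $\kl(s)\ge\ku(t)$.
\end{proposition}

The second restores the threshold.

\begin{proposition}\label{p:cont}
For every $t\in(0,b)$ and $\e>0$ there is $s\in(0,t)$ with
$\kl(t)\ge\kl(s)-\e$.
\end{proposition}

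\begin{proof}[Proof of Theorem \ref{t:main}]
Let $t=\mu+\zeta$. The two propositions give $\kl(t)\ge\ku(t)-\e$ for every
$\e>0$. Hence $\kl(t)=\ku(t)$, and this value lies in $(-\infty,0)$ by
\eqref{e:kesten}.
\end{proof}

Here is the idea behind Proposition \ref{p:dilate}. By compactness we may suppose
that $T(0,u)$ is close to $nf(u/n)$ for a fixed Lipschitz function $f$ with
$f(\eone)-f(0)\ge t$. Every path then weighs at least the increment of
$nf(\cdot/n)$ along it, up to a small error. Conversely, if for some $m\gg n$
all short paths weigh at least the increment of $mf(\cdot/m)$, up to a small
error, then a telescoping sum shows that $T_m$ is at least about $tm$.

At a point $x$ where $f$ is differentiable, $nf(\cdot/n)$ near $nx$ and
$mf(\cdot/m)$ near $mx$ are nearly affine with the same slope. So the requirement
on a tile at $mx$ is essentially a translate of the requirement on a tile at
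$nx$. At scale $n$ we use disjoint tiles, and independence gives an upper bound by
a product. At scale $m$ we use slightly overlapping tiles, so that each short
path lies in one of them, and the Harris inequality gives a lower bound by a
product. Each factor of the first product appears about $(m/n)^d$ times in the
second.

\subsection{Organization}

Section \ref{s:prelim} fixes notation and reduces the problem to paths with
$O(n)$ steps. Proposition \ref{p:dilate} is proved in Section \ref{s:dilate} and
Proposition \ref{p:cont} in Section \ref{s:cont}.

\section{Notation and preliminaries}\label{s:prelim}

We write $\Bb(R)=[-R,R]^d$, and $\vol$ for Lebesgue measure. An event is
\emph{increasing} if it is preserved when weights are raised. Besides the
Arzel\`a--Ascoli theorem, we use two classical facts.
\begin{itemize}
\item \emph{The Harris inequality} \cite{Har}. If $A_1,\dots,A_j$ are increasing
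events depending on finitely many independent real random variables, then
$\P(\bigcap_iA_i)\ge\prod_i\P(A_i)$.
\item \emph{Rademacher's theorem} \cite[Section 3.1]{EG}. A real valued Lipschitz
function on an open subset of $\R^d$ is differentiable almost everywhere.
\end{itemize}

The next lemma rests on a standard count of paths.

\begin{lemma}\label{l:short}
There is an integer $C\ge1$ with the following property. Let $T_n^*$ be the least
weight of a path from $0$ to $n\eone$ with at most $Cn$ steps. Then for all
$n\ge1$ and $t\in(0,b)$,
\[
\tfrac12\,\P(T_n^*\ge tn)\le\P(\cU_t(n))\le\P(T_n^*\ge tn).
\]
\end{lemma}

\begin{proof}
The second inequality holds because $T_n\le T_n^*$. Since $\nu(\{0\})=0$, we can
choose $\lambda>0$ with $\E e^{-\lambda X_e}\le1/(4d)$, and then an integer $C$
with $2^{-C}e^{\lambda b}\le1/2$. Let $G$ be the event that every self-avoiding
path from $0$ with exactly $Cn$ steps has weight at least $bn$. A union bound and
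Markov's inequality give
\[
\P(G^c)\le(2d)^{Cn}\,e^{\lambda bn}\,(4d)^{-Cn}\le\tfrac12 .
\]
On $G\cap\{T_n^*\ge tn\}$ every self-avoiding path from $0$ to $n\eone$, whatever
its number of steps, has weight at least $tn$. Both events are increasing, so
the Harris inequality gives the first inequality.
\end{proof}

The constant $C$ is fixed for the rest of the paper.

\section{Passing to a larger scale}\label{s:dilate}

Fix $t\in(0,b)$. Let $\cF$ be the set of functions $f:\Bb(3C)\to\R$ such that
\[
f(0)=0,\qquad f(\eone)\ge t,\qquad
|f(x)-f(y)|\le b\|x-y\|_1\quad\text{for all }x,y .
\]
For $f\in\cF$ and $\eta>0$, write $f_n(u)=nf(u/n)$ and
\[
E_n(f,\eta)=\bigl\{|T(0,u)-f_n(u)|\le\eta n
\text{ for all }u\in\Z^d\cap\Bb(3Cn)\bigr\}.
\]

\begin{lemma}\label{l:key}
For every $f\in\cF$ and $\e\in(0,t)$ there is $\eta>0$ such that, for all
sufficiently large $n$,
\[
\kl(t-\e)\ge(1+\e)\,\frac{\log\P(E_n(f,\eta))}{n^d}-\e .
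\]
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{p:dilate}]
Let $0<\e<t-s$. Around each $f\in\cF$ take the open ball, in the supremum norm,
whose radius is the $\eta$ of Lemma \ref{l:key}. By the Arzel\`a--Ascoli theorem
$\cF$ is compact, so finitely many of these balls cover it. Call their centres
$f^1,\dots,f^J$ and their radii $\eta_1,\dots,\eta_J$.

Since $|T(0,u)-T(0,v)|\le b\|u-v\|_1$, the function
\[
\phi(x)=\min_{u\in\Z^d\cap\Bb(3Cn)}
\Bigl\{\frac{T(0,u)}{n}+b\Bigl\|x-\frac un\Bigr\|_1\Bigr\},
\qquad x\in\Bb(3C),
\]
satisfies $\phi(u/n)=T(0,u)/n$ for all $u\in\Z^d\cap\Bb(3Cn)$. It is
$b$-Lipschitz for $\|\cdot\|_1$, so on $\cU_t(n)$ it belongs to $\cF$, and
therefore to one of the balls. Thus
$\cU_t(n)\subset\bigcup_iE_n(f^i,\eta_i)$, and for each $n$ one of these $J$
events has probability at least $\P(\cU_t(n))/J$. By Lemma \ref{l:key}, for all
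large $n$,
\[
\kl(s)\ge\kl(t-\e)\ge(1+\e)\,\frac{\log\P(\cU_t(n))-\log J}{n^d}-\e .
\]
Take the upper limit as $n\to\infty$, and then let $\e\to0$.
\end{proof}

The rest of this section proves Lemma \ref{l:key}. Fix $f$ and $\e$.

\subsection{Parameters and tiles}

Choose an integer $M\ge4$ such that
\begin{equation}\label{e:M}
\frac{10C}{M}\le\e\qquad\text{and}\qquad\Bigl(\frac{M}{M-2}\Bigr)^d\le1+\e .
\end{equation}
Put $\delta=M^{-2}$ and $\beta=\nu([b-\delta,b])$. Since $b$ is in the support of
$\nu$, we have $\beta>0$.

Given $\rho\in(0,1]$, call $x\in\Bb(2C)$ \emph{good} if $f$ is differentiable at
$x$ and
\begin{equation}\label{e:good}
|f(y)-f(x)-\nabla f(x)\cdot(y-x)|\le\delta\|y-x\|_\infty
\qquad\text{whenever }\|y-x\|_\infty\le\rho .
\end{equation}
Let $Z$ be the set of points of $\Bb(2C)$ that are not good. It is a Borel set,
because \eqref{e:good} need only be tested at rational $y$. As $\rho\downarrow0$
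it decreases to the set of points of $\Bb(2C)$ where $f$ is not differentiable,
which is null by Rademacher's theorem. We can therefore fix $\rho$ so that
\begin{equation}\label{e:rho}
d\,2^d\vol(Z)\log(1/\beta)\le\e .
\end{equation}
Set $\eta=\delta\rho/4$. Let $m\ge n\ge2M/\rho$ be integers, and put
\[
k=\lfloor\rho n/M\rfloor,\qquad L=Mk,\qquad
\text{so that}\qquad\rho n/2\le L\le\rho n .
\]

A \emph{tile} is a cube $z+[0,L)^d$ with $z\in\Z^d$, and its \emph{core} is
$z+[k,L-k)^d$. A path with at most $k$ steps that starts in the core stays in the
tile. We use one family of tiles for each scale.
\begin{itemize}
\item $\cP$ consists of the tiles with $z\in L\Z^d$ that meet $\Bb(2Cn)$. They
are disjoint, cover $\Bb(2Cn)$, and lie in $\Bb(3Cn)$.
\item $\cQ$ consists of the tiles with $z\in(L-2k)\Z^d$ whose cores meet
$\Bb(Cm)$. They overlap and lie in $\Bb(2Cm)$. Their cores are disjoint and cover
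$\Bb(Cm)$.
\end{itemize}
For $P\in\cP$ and $Q\in\cQ$ define the following events, in which $\gamma$ ranges
over paths with at most $k$ steps, and $u$ and $v$ are the first and last vertices
of $\gamma$:
\begin{align*}
A(P)&=\{\ell(\gamma)\ge f_n(v)-f_n(u)-\delta L\text{ for all }\gamma\subset P\},\\
B(Q)&=\{\ell(\gamma)\ge f_m(v)-f_m(u)-5\delta L\text{ for all }\gamma\subset Q\}.
\end{align*}
Each of them is increasing and depends only on the edges inside its tile.

\subsection{Proof of Lemma \ref{l:key}}

We bound the probability at each scale by a product, and then compare the factors.

\smallskip\noindent
\textbf{Step 1: scale $n$.} On $E_n(f,\eta)$, a path $\gamma$ from $u$ to $v$ in
$\Bb(3Cn)$ satisfies
\[
\ell(\gamma)\ge T(0,v)-T(0,u)\ge f_n(v)-f_n(u)-2\eta n .
\]
Since $2\eta n=\delta\rho n/2\le\delta L$, all the events $A(P)$ occur. They are
independent, so
\begin{equation}\label{e:small}
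\P(E_n(f,\eta))\le\prod_{P\in\cP}\P(A(P)).
\end{equation}

\smallskip\noindent
\textbf{Step 2: scale $m$.} Suppose that all the events $B(Q)$ occur, and let
$\gamma$ be a path from $0$ to $m\eone$ with at most $Cm$ steps. Cut it into at
most $Cm/k+1\le2Cm/k$ consecutive pieces, each with at most $k$ steps. Every piece
starts in $\Bb(Cm)$, hence in the core of some $Q\in\cQ$, and so it stays in that
$Q$. Adding the inequalities for the pieces and using \eqref{e:M}, we get
\[
\ell(\gamma)\ge f_m(m\eone)-f_m(0)-\frac{2Cm}{k}\cdot5\delta L
\ge tm-\frac{10C}{M}\,m\ge(t-\e)m .
\]
Thus $T_m^*\ge(t-\e)m$. Lemma \ref{l:short} and the Harris inequality give
\begin{equation}\label{e:large}
2\,\P(\cU_{t-\e}(m))\ge\prod_{Q\in\cQ}\P(B(Q)).
\end{equation}

\smallskip\noindent
\textbf{Step 3: good tiles.} Call $Q\in\cQ$ \emph{good} if its core contains $mx$
for some good point $x$. Choose such an $x$, and let $P=P(Q)$ be the tile of $\cP$
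that contains $nx$. We claim that
\begin{equation}\label{e:compare}
\P(B(Q))\ge\P(A(P)).
\end{equation}
Let $p=\nabla f(x)$. For $u\in P$ we have $\|u/n-x\|_\infty\le L/n\le\rho$, so
\eqref{e:good} gives $|f_n(u)-nf(x)-p\cdot(u-nx)|\le\delta L$. Since $m\ge n$, the
same holds for $u\in Q$ with $m$ in place of $n$. Therefore
\begin{align*}
|f_n(v)-f_n(u)-p\cdot(v-u)|&\le2\delta L\qquad(u,v\in P),\\
|f_m(v)-f_m(u)-p\cdot(v-u)|&\le2\delta L\qquad(u,v\in Q).
\end{align*}
Now $Q=P+w$ for some $w\in\Z^d$, and translation by $w$ leaves $p\cdot(v-u)$
unchanged. So corresponding increments of $f_n$ on $P$ and of $f_m$ on $Q$ differ
by at most $4\delta L$. The translate of the event $A(P)$ by $w$ is thus contained
in $B(Q)$, which proves \eqref{e:compare}.

If $P(Q)=P$, then the core of $Q$ meets the cube $\frac mnP$, whose side is
$Lm/n$. The cores belong to a grid of cubes of side $L-2k$. Hence any given $P$ is
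assigned to at most
\[
K=\Bigl(\frac{M}{M-2}\cdot\frac mn+2\Bigr)^d
\]
good tiles. As probabilities are at most $1$, \eqref{e:compare} and
\eqref{e:small} yield
\begin{equation}\label{e:goodprod}
\prod_{Q\text{ good}}\P(B(Q))\ge\prod_{P\in\cP}\P(A(P))^K\ge\P(E_n(f,\eta))^K .
\end{equation}

\smallskip\noindent
\textbf{Step 4: the remaining tiles.} If all edges of a tile $Q$ have weight at
least $b-\delta$, then $B(Q)$ occurs. Indeed, a path in $Q$ from $u$ to $v$ with
at most $k$ steps then has weight at least
\[
b\|u-v\|_1-\delta k\ge f_m(v)-f_m(u)-5\delta L .
\]
A tile contains at most $dL^d$ edges, so $\P(B(Q))\ge\beta^{dL^d}$. The cores of
the tiles that are not good are disjoint subsets of $mZ$, each of volume at least
$(L/2)^d$. There are therefore at most $(2m/L)^d\vol(Z)$ such tiles, and by
\eqref{e:rho},
\begin{equation}\label{e:badprod}
\prod_{Q\text{ not good}}\P(B(Q))\ge\beta^{\,d2^d\vol(Z)m^d}\ge e^{-\e m^d}.
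\end{equation}

Combining \eqref{e:large}, \eqref{e:goodprod} and \eqref{e:badprod}, we obtain
\[
\log\bigl(2\,\P(\cU_{t-\e}(m))\bigr)\ge K\log\P(E_n(f,\eta))-\e m^d
\qquad\text{for all }m\ge n .
\]
Divide by $m^d$ and let $m\to\infty$ with $n$ fixed. By \eqref{e:M}, the ratio
$K/m^d$ has a limit that is at most $(1+\e)/n^d$. Since
$\log\P(E_n(f,\eta))\le0$, the lemma follows. \qed

\section{Continuity in the threshold}\label{s:cont}

We raise all the weights at once by shifting their quantiles.

\begin{proof}[Proof of Proposition \ref{p:cont}]
Fix $b_0\in(t,b)$ and $\theta\in(0,1)$. The distribution function $F$ of $\nu$ is
uniformly continuous, and $F(b_0)<1$. So there is $c\in(0,t)$ such that
\begin{equation}\label{e:c}
F(x+c)-F(x)<\theta\,(1-F(b_0))\qquad\text{for all }x\in\R .
\end{equation}
Put $s=t-c(1-t/b_0)\in(0,t)$.

Let $F^{-1}(v)=\inf\{x:F(x)\ge v\}$ for $v\in(0,1)$, and note that
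$F(F^{-1}(v))=v$. Take independent uniform variables $V_e$ on $(0,1)$, and set
\[
X_e=F^{-1}(V_e),\qquad X_e'=F^{-1}\bigl(\theta+(1-\theta)V_e\bigr).
\]
The $X_e$ are i.i.d.\ with law $\nu$, and $X_e'\ge X_e$. If $X_e\le b_0$, then
\[
F(X_e')-F(X_e)=\theta(1-V_e)\ge\theta\,(1-F(b_0)),
\]
and so $X_e'\ge X_e+c$ by \eqref{e:c}.

Suppose that $T_n^*(X)\ge sn$, and consider a path from $0$ to $n\eone$ with at
most $Cn$ steps. If its $X$-weight is at least $tn$, so is its $X'$-weight.
Otherwise, fewer than $tn/b_0$ of its steps have $X_e>b_0$. It has at least $n$
steps, so its $X'$-weight is at least $sn+c(1-t/b_0)n=tn$. Hence
$T_n^*(X')\ge tn$.

The variable $T_n^*$ depends only on the edges in $\Bb(Cn)$, of which there are at
most $d(2Cn+1)^d$. Each $\theta+(1-\theta)V_e$ has density at most
$(1-\theta)^{-1}$ with respect to the uniform law on $(0,1)$. Consequently
\[
\P(T_n^*(X)\ge sn)\le\P(T_n^*(X')\ge tn)
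\le(1-\theta)^{-d(2Cn+1)^d}\,\P(T_n^*(X)\ge tn).
\]
By Lemma \ref{l:short}, this gives
$\kl(t)\ge\kl(s)-d(2C)^d\log\frac1{1-\theta}$. It remains to choose $\theta$ so
small that $d(2C)^d\log\frac1{1-\theta}\le\e$.
\end{proof}

\end{document}
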